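\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\mypara}[1]{\medskip\noindent{\bf #1}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcq}{\mathcal{Q}}
\newcommand{\family}{\mathcal{F}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\eps}{\varepsilon}

\title{A dichotomy for the objectives of hypergraph $k$-partitioning\\ for fixed $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which functions of the cut values $d(V_1),\ldots,d(V_k)$ can be minimized efficiently over the partitions of a hypergraph into a fixed number $k$ of non-empty parts. The maximum is known to be tractable for every fixed $k$, and the sum for $k\le 6$. For every fixed $k\ge3$, we classify two families of objectives.
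\begin{enumerate}
\item Let $\phi$ be continuous, non-decreasing and piecewise smooth. Minimizing $\sum_i\phi(d(V_i))$ takes randomized polynomial time if $\phi$ is constant up to some threshold and concave from there on. It is NP-hard for every other $\phi$. In particular, the $\ell_p$-norm is tractable for $p\in\{1,\infty\}$ and NP-hard for every $p$ in between.
\item An ordered norm of the cut values can be minimized in randomized polynomial time if all its positive weights, except possibly the last, are equal. Every other ordered norm is NP-hard to minimize.
\end{enumerate}
One algorithm handles all the tractable cases. Without knowing the objective, it lists polynomially many $k$-partitions such that every $k$-partition is dominated, in the sense of majorization, by a listed one. Its analysis rests on a structural theorem: every partition is either found by a random contraction process with inverse polynomial probability, or can be improved for all the tractable objectives at once.
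\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a hypergraph with positive rational costs $c$ on its hyperedges, and let $k\ge2$ be a fixed integer. For $A\subseteq V$, let $\delta(A)$ be the set of hyperedges that meet both $A$ and $V\setminus A$, and let $d(A):=c(\delta(A))$. A \emph{$k$-partition} is a partition $(V_1,\ldots,V_k)$ of $V$ into non-empty parts. Its \emph{profile} is the vector $(d(V_1),\ldots,d(V_k))$. We study two families of problems that ask for the $k$-partition with the best profile.
\begin{enumerate}
\item In \textsc{$\phi$-Hypergraph-$k$-Partition}, a non-decreasing function $\phi$ is fixed, and we minimize $\sum_{i=1}^k\phi(d(V_i))$. The choice $\phi(x)=x$ is the minsum problem, and $\phi(x)=x^p$ gives the $\ell_p$-norm of the profile.
\item In \textsc{$w$-Ordered-Hypergraph-$k$-Partition}, rational weights $w_1\ge\cdots\ge w_k\ge0$ with $w_1>0$ are fixed. We minimize the \emph{ordered norm} $\sum_{i=1}^k w_ia_i$, where $a_1\ge\cdots\ge a_k$ is the sorted profile. This family contains the minmax problem, the minsum problem, and the sum of the $\ell$ largest cut values for every $\ell$.
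\end{enumerate}
For $k=2$ a global minimum cut solves all of these problems. We determine their complexity for every fixed $k\ge3$.

\mypara{Motivations and Related Problems.}
Firstly, the objectives of hypergraph $k$-partitioning have so far been treated one at a time. The minmax problem goes back to Lawler \cite{La73}, and was solved for fixed $k$ by Chandrasekaran and Chekuri \cite{CC21}. Beideman, Chandrasekaran and Wang \cite{BCW22} found a structural theorem that serves both the minmax problem and \textsc{Hypergraph-$k$-Cut}. They pointed out that it does not extend to the minsum problem, whose complexity they left open. It is natural to ask where tractability ends, and whether the tractable objectives have a common explanation.

Secondly, graphs give no hint of the answer. In a connected graph, an optimum $k$-partition for any monotone symmetric norm is a $k$-approximate minimum $k$-cut. There are polynomially many such cuts and they can be listed \cite{KS96}, so all these norms are tractable for the same reason. Hypergraphs can have exponentially many approximate minimum cuts. Our results show that this changes the complexity of the problem: a single large hyperedge makes the Euclidean norm NP-hard for $k=3$.

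Thirdly, $\ell_p$-norms and ordered norms are the standard ways to trade total cost against fairness to the parts \cite{CS19,CW21}. One would like to know which of these trade-offs can be optimized exactly.

\mypara{The Enumeration Problem.}
We would like one short list of $k$-partitions that serves many objectives. Listing a partition for each coordinatewise minimal profile is impossible. To see this, take a very expensive hyperedge $U=\{u_1,\ldots,u_{n-1}\}$ and a vertex $z$ joined to each $u_i$ by an edge of cost $2^i$. The $3$-partitions $(\{z\},Y,U\setminus Y)$ have exponentially many distinct profiles, all of them minimal.

We therefore use a weaker form of domination. For a $k$-partition $\mcp=(V_1,\ldots,V_k)$, a real $t\ge0$ and $j\in[k]$, let
\[
\low_j(\mcp,t):=\text{the sum of the $j$ smallest among }\max\{d(V_1),t\},\ldots,\max\{d(V_k),t\}.
\]
A family $\family$ of $k$-partitions is \emph{dominating} if for every $k$-partition $\mcp$ and every $t\ge0$, there is $\mcq\in\family$ with $\low_j(\mcq,t)\le\low_j(\mcp,t)$ for all $j\in[k]$. The enumeration problem is to list a dominating family.

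\subsection{Results}

Throughout, $n$ and $m$ are the numbers of vertices and hyperedges, and $n\ge k$. Call $\phi:[0,\infty)\to\mathbb R$ \emph{regular} if it is continuous and non-decreasing, and is twice continuously differentiable on $(0,\infty)$ except at finitely many rational points, where it has finite one-sided derivatives. Only the hardness proof uses smoothness. The algorithm accesses $\phi$ only to compare the objective values of polynomially many partitions, and we count each comparison as one step.

\begin{theorem}\label{thm:separable}
Let $k\ge3$ be fixed and let $\phi$ be regular. If there is $t\ge0$ such that $\phi$ is constant on $[0,t]$ and concave on $[t,\infty)$, then \textsc{$\phi$-Hypergraph-$k$-Partition} is solvable in randomized polynomial time. Otherwise it is NP-hard.
\end{theorem}

Thus the $\ell_p$-norm of the profile is NP-hard to minimize for every $1<p<\infty$, although both ends of this range are tractable. The case $\phi(x)=x$ answers the minsum question of \cite{BCW22} for randomized algorithms. Up to scaling and an additive constant, the only convex functions on the tractable side are $\max\{x,t\}$. These lead to a different interpolation between minsum and minmax, which stays tractable throughout.

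\begin{theorem}\label{thm:ordered}
Let $k\ge3$ and $w$ be fixed, and let $\ell$ be the largest index with $w_\ell>0$. If $w_i=w_1$ for all $i<\ell$, then \textsc{$w$-Ordered-Hypergraph-$k$-Partition} is solvable in randomized polynomial time. Otherwise it is NP-hard.
\end{theorem}

In particular, the sum of the $\ell$ largest cut values is tractable for every $\ell$. For $k=3$, the objective $2a_1+2a_2+a_3$ is tractable and $2a_1+a_2+a_3$ is NP-hard. Both hardness results hold for hypergraphs in which only one hyperedge has more than two vertices. Both algorithmic results follow from our solution to the enumeration problem.

\begin{theorem}\label{thm:enum}
For every fixed $k\ge2$, there is a randomized polynomial-time algorithm that lists $(n+m)^{k^{O(1)}}$ $k$-partitions which, with probability at least $1-2^{-n}$, form a dominating family.
\end{theorem}

The size of the family does not depend on the costs. We make no attempt to optimize the exponent.

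\subsection{Technical overview and main structural result}

\mypara{Notation and background.}
We write $\mu$ for the optimum of the minmax problem:
\[
\mu:=\min\Big\{\max_{i\in[k]}d(V_i):(V_1,\ldots,V_k)\text{ is a $k$-partition}\Big\}.
\]
A hypergraph is \emph{pair-complete} if every two vertices form a hyperedge. In that case $\mu>0$. Pair-completeness serves only to break ties, and we will arrange it by a perturbation. We assume that we can sample from a distribution with rational probabilities. With fair coins this takes expected polynomial time.

The following operation never hurts the objectives that we want to minimize.

\begin{definition}\label{def:stable}
An \emph{improvement} of a $k$-partition takes $h\ge2$ of its parts, named $V_1,\ldots,V_h$ so that $d(V_1)$ is the largest of their cut values. It replaces them by a partition of their union into non-empty parts $Q_1,\ldots,Q_h$ such that
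\begin{enumerate}[({I}1)]
\item $d(V_i)\ge\mu$ and $d(Q_i)\ge\mu$ for all $i\in[h]$;
\item $d(Q_i)\le d(V_i)$ for $2\le i\le h$;
\item $\sum_{i=1}^h d(Q_i)<\sum_{i=1}^h d(V_i)$.
\end{enumerate}
A $k$-partition is \emph{stable} if it has no improvement.
\end{definition}

An improvement lowers the total, and only the most expensive of the changed parts may become more expensive. This suits concave objectives. It takes place entirely above $\mu$, which allows us to truncate the cut values at a threshold. Our main structural result says that stable partitions are few and easy to sample.

\begin{theorem}\label{thm:structure}
For every fixed $k\ge2$, there is a randomized polynomial-time algorithm that, given a pair-complete hypergraph, returns each stable $k$-partition (up to the order of its parts) with probability at least $(n+m)^{-k^{O(1)}}$. In particular, there are at most $(n+m)^{k^{O(1)}}$ stable $k$-partitions.
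\end{theorem}

\mypara{Contraction with lists.}
The usual analysis of random contraction compares the target partition with one that isolates $k-1$ random vertices. For our objectives this comparison can be useless. Suppose that $k$ large sets $V_1,\ldots,V_k$ are arranged in a cycle, with a unit-cost hyperedge on the union of every two consecutive sets. The partition $(V_1,\ldots,V_k)$ cuts every hyperedge, so no hyperedge may be contracted. What we can learn from a hyperedge here is that it \emph{misses} certain parts.

Our process therefore keeps, for every contracted vertex, a list of the parts that may contain it. A step either contracts a hyperedge or shortens the lists inside a hyperedge. Two parts are linked while some list contains both. Once the links no longer connect all the parts, we know a union of some parts and can recurse.

While the links are connected, we fix a spanning tree of links and sample a few vertices for each link in the tree. We show that either the next step makes enough progress to pay for its chance of error, or the sample can form a configuration that we call a \emph{flower}. Roughly, the petals of a flower are candidates to replace all parts but one, and the replacement saves far more than it costs. This argument does not involve any objective.

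\mypara{From flowers to improvements.}
A flower immediately gives a partition with a smaller total, but (I1) and (I2) need more work. For (I2), we also run the process on each part against the union of the others. If that run fails too, then the part has a second flower, whose petals are no more expensive than the part itself. These petals might spoil the total. However, we need them only when the first petals meet almost all the hyperedges leaving the part, and in that case the damage to the total is small. For (I1), we use unions of petals, and show that some union is not too cheap.

\mypara{Hardness.}
One expensive hyperedge hides how cheap the small sets inside it are. If $k-2$ vertices lie outside it, then the optimum isolates them and splits the hyperedge in two. Any strict convexity of the objective now rewards a balanced split, and this encodes minimum bisection.

\mypara{Organization.}
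Sections \ref{sec:related} and \ref{sec:prelims} contain related work and two lemmas on the cut function. Section \ref{sec:split} defines flowers and analyzes the contraction process. Section \ref{sec:structure} proves Theorem \ref{thm:structure}. Section \ref{sec:algo} proves Theorem \ref{thm:enum} and the algorithmic halves of Theorems \ref{thm:separable} and \ref{thm:ordered}. Section \ref{sec:hard} proves their hardness halves. Section \ref{sec:conclusion} lists open questions.

\subsection{Related work}\label{sec:related}

\mypara{\textsc{Graph-$k$-Cut} and \textsc{Hypergraph-$k$-Cut}.}
These problems minimize the cost of the hyperedges that meet at least two parts. For fixed $k$, the graph problem was solved by Goldschmidt and Hochbaum \cite{GH94}, and by Karger and Stein \cite{KS96} using random contraction. The hypergraph problem has randomized \cite{CXY21,FPZ19} and deterministic \cite{CC20} polynomial-time algorithms, and its optimum cut-sets can be enumerated \cite{BCW22}. Its objective is not a function of the profile, so it lies outside our classification. Lowering the sampling probability of large hyperedges, as our process does, is an idea of Chandrasekaran, Xu and Yu \cite{CXY21}.

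\mypara{Minmax and minsum partitioning.}
The minmax algorithm of \cite{CC21} is deterministic and works for all symmetric submodular functions. Minsum $k$-partition of a general submodular function was solved for $k=3$ by Okumoto, Fukunaga and Nagamochi \cite{OFN12}, for $k=4$ by Hirayama, Liu, Makino, Shi and Xu \cite{HLMSX23}, and for $k=5$ by Liu, Shi and Xu \cite{LSX26}. As noted in \cite{LSX26}, the last result also solves the minsum problem in hypergraphs for $k=6$.

\mypara{Norms with terminals.}
When every part must contain a prescribed terminal, the problem is NP-hard in graphs with four terminals. This was shown by Svitkina and Tardos \cite{ST04} for the maximum and by Chandrasekaran and Wang \cite{CW21} for $\ell_p$-norms. Both reduce from minimum bisection, and our reduction follows theirs in using extra edges to measure the size of a part. What is new is that one hyperedge can do the work of the terminals.

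\mypara{Budgets and several cost functions.}
Beideman, Chandrasekaran and Xu \cite{BCX23} combine contraction with the removal of vertices that exceed a budget, and we use a similar rule. Chandrasekaran, Chekuri and Zhu \cite{CCZ26} give quasi-polynomial algorithms for hypergraph minimum cut with several cost functions. Like ours, their analysis charges the bad outcomes of a random step to the progress made by the good outcomes.

\subsection{Preliminaries}\label{sec:prelims}

The cut function $d$ is symmetric and submodular. Hence it is also \emph{posimodular}: $d(A)+d(B)\ge d(A\setminus B)+d(B\setminus A)$. We need the following standard uncrossing (see \cite{ST04,CW21}).

\begin{lemma}\label{lem:uncross}
For any $A_1,\ldots,A_r\subseteq V$, there are pairwise disjoint sets $Q_i\subseteq A_i$ with $\bigcup_iQ_i=\bigcup_iA_i$ and $d(Q_i)\le d(A_i)$ for all $i$.
\end{lemma}
\begin{proof}
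If $A_i$ and $A_j$ intersect, then by posimodularity we can replace one of them by its difference with the other without raising its cut value. This keeps the union and lowers the total size, so repeating it ends with disjoint sets.
\end{proof}

The next lemma says that the sets of cut value below $\mu$ shatter no set of $2k-1$ vertices. Its proof adapts the terminal-cut uncrossing of \cite{CC21}.

\begin{lemma}\label{lem:trace}
For every $D\subseteq V$ with $|D|=2k-1$, there is $I\subseteq D$ such that $d(A)\ge\mu$ whenever $A\cap D\in\{I,D\setminus I\}$.
\end{lemma}
\begin{proof}
Let $g(I):=\min\{d(A):A\cap D=I\}$ and choose $I$ maximizing $g$. Since $g(I)=g(D\setminus I)$, we may assume that $I$ contains distinct vertices $u_1,\ldots,u_k$. It suffices to show $g(I)\ge\mu$.

For $j<k$, let $A_j$ attain $g(I\setminus\{u_j\})$, so that $d(A_j)\le g(I)$. Put $B_j:=A_1\cap\cdots\cap A_j$. For $j\ge2$ we have $(B_{j-1}\cup A_j)\cap D=I$, so submodularity gives
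\[
d(B_j)\le d(B_{j-1})+d(A_j)-g(I)\le d(B_{j-1}).
\]
Thus the $k$ sets $V\setminus A_1,\ldots,V\setminus A_{k-1},B_{k-1}$ have cut values at most $g(I)$. They cover $V$, and $u_j$ lies only in the $j$th of them. Lemma \ref{lem:uncross} turns them into a $k$-partition with all cut values at most $g(I)$.
\end{proof}

We fix the following constants, which depend only on $k$:
\[
N:=4k^4,\qquad \eps:=\frac1{10k^2},\qquad \eta:=\frac{\eps}{8kN},\qquad q:=\frac{kN}{\eta},\qquad a:=N+\frac{4k}{\eta^2}.
\]

\section{Splitting a partition that has no flower}\label{sec:split}

In this section and the next, $G$ is pair-complete. Fix $R\subseteq V$ and a partition $\mcp=(V_1,\ldots,V_h)$ of $R$ into non-empty parts, where $2\le h\le k$. We call the elements of $[h]$ \emph{labels}. Cut values always refer to the whole of $G$. For a hyperedge $e$ and a set $Y\subseteq R$, let
\[
\tau(e):=\{i\in[h]:e\cap V_i\ne\emptyset\},\qquad
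\out(Y):=\{e\in E:\emptyset\ne e\cap R\subseteq Y,\ e\not\subseteq R\},
\]
and let $u(Y):=c(\out(Y))$.

Consider a spanning tree on $[h]$, rooted at $1$, with parent function $\pi$. Suppose that each label $i\ge2$ is given $N$ non-empty subsets of $R$, called its \emph{petals}, and that all $(h-1)N$ petals are pairwise disjoint. Let $Z_i$ be the union of the petals of $i$. We define the following sets of hyperedges.
\begin{itemize}
\item $M_i$ consists of the hyperedges $e$ that meet $Z_i$ and have $\{i,\pi(i)\}\subseteq\tau(e)$. Let $\lambda(e):=|\{i:e\in M_i\}|$.
\item $X$, the set of \emph{extra} hyperedges, consists of those $e$ such that $e\cap R$ is not contained in a single petal and, for some $i\ge2$, $e$ meets $Z_i$ but $e\notin M_i$.
\item $S$, the set of \emph{saved} hyperedges, consists of those $e$ with $|\tau(e)|\ge\lambda(e)+2$.
\item $O_i$ is the union of $\out(Y)$ over the petals $Y$ of $i$.
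\end{itemize}

\begin{definition}
The tree and the petals form a \emph{flower} for $\mcp$ if
\[
\text{(F1)}\quad c(X)<\eps\, c(S)
\qquad\text{and}\qquad
\text{(F2)}\quad c(O_i)\le u(V_i)/2\ \text{ for all } i\ge2.
\]
\end{definition}

The main result of this section concerns the algorithm in Figure \ref{fig:split}, which knows $R$ and $h$ but not $\mcp$.

\begin{theorem}\label{thm:split}
If $\mcp$ has no flower, then with probability at least $(n+m)^{-k^{O(1)}}$, Algorithm $\mathrm{Split}(R,h)$ returns a set $\bigcup_{i\in J}V_i$ with $\emptyset\ne J\subsetneq[h]$.
\end{theorem}

\mypara{States.}
A \emph{state} is a partition of $R$ into \emph{blocks}, together with a list $L(v)\subseteq[h]$ for each block $v$. It is \emph{consistent} if every block $v$ lies in a part $V_i$ with $i\in L(v)$. For distinct labels $i,j$, let $C_{ij}$ be the set of blocks whose lists contain both. The \emph{link graph} on $[h]$ has the edge $ij$ if $C_{ij}\ne\emptyset$. Every list lies in one component of the link graph. Hence, in a consistent state, the blocks whose lists lie in a component $J$ have union $\bigcup_{i\in J}V_i$.

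\mypara{Moves.}
Suppose that the link graph is connected. Choose a spanning tree of it by a fixed rule, root it at $1$, and write $C_i:=C_{i\pi(i)}$ for $i\ge2$. A hyperedge is \emph{active} if it meets at least two blocks. For an active $e$, let $x_i(e)$ be the fraction of the blocks of $C_i$ that $e$ meets, and put
\[
B(e):=\{i\ge2:x_i(e)\ge\eta\},\qquad \sigma(e):=\bigcup_{i\in B(e)}\{i,\pi(i)\}.
\]
Each active hyperedge $e$ gives rise to the following moves.
\begin{itemize}
\item One \emph{main move}, of weight $c(e)$. If $B(e)=\emptyset$, it merges the blocks that meet $e$ into one block, whose list is the intersection of their lists. If $B(e)\ne\emptyset$, it intersects the list of every block that meets $e$ with $\sigma(e)$.
\item Two \emph{deletion moves} for every $i\in B(e)$ such that $e$ misses at least $q$ blocks of $C_i$, each of weight $c(e)(1-x_i(e))^N$. One deletes $i$, and the other deletes $\pi(i)$, from the lists of the blocks of $C_i$ that meet $e$.
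\end{itemize}
Moves that would leave the state unchanged are discarded.

\mypara{Advice.}
A bounded number of decisions are guessed in advance. A \emph{reveal} $(y,i)$ sets the list of the block containing the vertex $y$ to $\{i\}$. A \emph{purge} $(i,j,T)$, where $T$ is a set of fewer than $q$ vertices, sets the lists of the blocks meeting $T$ to $\{i\}$ and deletes $i$ from the lists of all other blocks of $C_{ij}$. An \emph{advice} consists of
\begin{itemize}
\item thresholds $\theta_2,\ldots,\theta_h$ from the set $\{r\,c(e)/(4N):e\in E,\ r\in\{0,\ldots,m\}\}$, and
\item at most $4kN+k^2$ reveals and purges, assigned to distinct step numbers in $[kn]$.
\end{itemize}
There are $(n+m)^{k^{O(1)}}$ choices of advice.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}\small
\underline{Algorithm Split$(R,h)$}
\begin{enumerate}
\item Choose an advice uniformly at random. Make every vertex of $R$ a block with list $[h]$.
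\item While the link graph is connected, take one step as follows.
\begin{enumerate}[(a)]
\item If the advice assigns a reveal or a purge to this step, perform it.
\item Otherwise, if some block $v$ and label $i\in L(v)\setminus\{1\}$ satisfy $|L(v)|\ge2$ and $u(v)>\theta_i$, take the first such pair and delete $i$ from $L(v)$.
\item Otherwise, perform a move chosen with probability proportional to its weight.
\end{enumerate}
Fail if a list becomes empty, if no move exists in (c), or if more than $kn$ steps are needed.
\item Return the union of the blocks whose lists lie in the component of label $1$.
\end{enumerate}
\end{minipage}}
\caption{Contraction with lists.}\label{fig:split}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:split}]
We analyze a \emph{guided run}, in which the advice is supplied by someone who knows $\mcp$. The guide chooses thresholds with
\begin{equation}\label{eq:theta}
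\frac{u(V_i)}{4N}\le\theta_i\le\frac{u(V_i)}{2N}.
\end{equation}
If $u(V_i)=0$, take $\theta_i=0$. Otherwise take the most expensive $e\in\out(V_i)$ and $r=\lceil u(V_i)/c(e)\rceil$. At each step, the guide intervenes according to the first of the following rules that applies.
\begin{enumerate}[(G1)]
\item If a block $v\subseteq V_i$ with $i\ge2$ has $|L(v)|\ge2$ and $u(v)>\theta_i$, then reveal that its label is $i$.
\item If some non-empty $C_{ij}$ has fewer than $q$ blocks inside $V_i$, then purge $(i,j,T)$, where $T$ has one vertex from each of these blocks.
\end{enumerate}
If neither applies, the run takes step (b) or (c). The guided run stops when its state becomes inconsistent. It \emph{succeeds} if it reaches a consistent state with a disconnected link graph.

Both interventions preserve consistency. So does step (b), because (G1) does not apply when it is taken. Every step lowers $\sum_v|L(v)|$, so there are at most $kn$ steps.

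\begin{claim}\label{clm:advice}
A guided run has at most $4kN$ reveals and at most $k^2$ purges.
\end{claim}
\begin{proof}
No step increases any $|C_{ij}|$, and a purge empties a non-empty $C_{ij}$. This bounds the number of purges. Once the list of a vertex's block is a singleton, it stays so. Hence the blocks revealed to have label $i$ are disjoint subsets of $V_i$, and their sets $\out(v)$ are disjoint subsets of $\out(V_i)$. Each has cost above $\theta_i$, so by \eqref{eq:theta} there are fewer than $4N$ of them.
\end{proof}

Define the potential of a state by
\[
\Psi:=\prod_{1\le i<j\le h}\max\{1,|C_{ij}|\}^{a}.
\]
No step increases $\Psi$. We will show that a guided run started in a consistent state succeeds with probability at least $1/\Psi$.

Fix a consistent state in which the guided run takes step (c). Since neither (G2) nor (b) applies, for every $i\ge2$,
\begin{equation}\label{eq:rich}
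\begin{gathered}
\text{$C_i$ has at least $q$ blocks inside $V_i$ and at least $q$ blocks inside $V_{\pi(i)}$,}\\
\text{and every $v\in C_i$ has $u(v)\le\theta_i$.}
\end{gathered}
\end{equation}
A move exists: a two-vertex hyperedge $e$ between distinct blocks has $x_i(e)\le1/q<\eta$ for all $i$, so its main move merges these blocks.

Call a move \emph{valid} if it keeps the state consistent. Its \emph{gain} is $\Psi/\Psi'-1\ge0$, where $\Psi'$ is the potential after the move. We divide the active hyperedges into three types.
\begin{itemize}
\item Type I: $\sigma(e)\not\subseteq\tau(e)$.
\item Type II: either $B(e)=\emptyset$ and $|\tau(e)|=1$, or $B(e)\ne\emptyset$ and $\sigma(e)=\tau(e)$. The main move of $e$ is valid.
\item Type III: either $B(e)=\emptyset$ and $|\tau(e)|\ge2$, or $B(e)\ne\emptyset$ and $\sigma(e)\subsetneq\tau(e)$.
\end{itemize}
For $e$ of Type II, let
\begin{align*}
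r(e)&:=\max\{x_i(e):i\ge2,\ \{i,\pi(i)\}\not\subseteq\tau(e)\},\\
s(e)&:=\max\{(1-x_i(e))^N:i\in B(e),\ e\text{ misses at least $q$ blocks of }C_i\},
\end{align*}
where the maximum of the empty set is $0$. For $e$ of Type III, let $s(e):=1$. Put
\[
W_1:=\sum_{e\text{ of Type I}}c(e),\qquad
W_2:=\sum_{e\text{ of Type II}}c(e)r(e),\qquad
W_3:=\sum_{e\text{ of Type II or III}}c(e)s(e).
\]
The next two claims bound the risk and the progress of the step in terms of these sums.

\begin{claim}\label{clm:invalid}
The invalid moves have total weight at most $2k(W_1+W_3)$.
\end{claim}
\begin{proof}
A hyperedge $e$ has fewer than $2k$ moves, each of weight at most $c(e)$. If $e$ has Type II, then only its deletion moves can be invalid, and each has weight at most $c(e)s(e)$.
\end{proof}

\begin{claim}\label{clm:gain}
The sum of weight times gain over the valid moves is at least $\frac{4k}{\eta}(W_1+W_2)$.
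\end{claim}
\begin{proof}
Let $e$ have Type I. There are $i\in B(e)$ and $j\in\{i,\pi(i)\}$ with $j\notin\tau(e)$. By \eqref{eq:rich}, $e$ misses at least $q$ blocks of $C_i$, namely those inside $V_j$. So the deletion move for $i$ that deletes $j$ exists, and it is valid. It multiplies $|C_i|$ by $1-x$, where $\eta\le x:=x_i(e)<1$. Its weight times its gain is at least
\[
c(e)(1-x)^N\big((1-x)^{-a}-1\big)\ge c(e)\big((1-\eta)^{-(a-N)}-1\big)\ge c(e)(a-N)\eta=\frac{4k}{\eta}\,c(e).
\]

Let $e$ have Type II with $r(e)>0$, and let $i$ attain $r(e)$. Let $b\ge1$ be the number of blocks of $C_i$ that meet $e$. We check that the main move lowers $|C_i|$ by at least $b/2$.
\begin{itemize}
\item If $B(e)\ne\emptyset$, then all $b$ blocks leave $C_i$, since $\{i,\pi(i)\}\not\subseteq\sigma(e)$.
\item If $B(e)=\emptyset$ and $b\ge2$, then merging lowers $|C_i|$ by at least $b-1$.
\item If $B(e)=\emptyset$ and $b=1$, then $e$ also meets a block outside $C_i$, so the merged block is not in $C_i$.
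\end{itemize}
As $|C_i|\ge2$, the gain is at least $(1-r(e)/2)^{-a}-1\ge a\,r(e)/2\ge\frac{4k}{\eta}r(e)$. Summing over the hyperedges of both types proves the claim.
\end{proof}

The following claim is the only place where we use the absence of a flower.

\begin{claim}\label{clm:flower}
$W_3\le(W_1+W_2)/\eta$.
\end{claim}
\begin{proof}
For each $i\ge2$, draw $N$ blocks of $C_i$ uniformly at random, with all draws independent. Let $\mathcal D$ be the event that all the drawn blocks are distinct. When $\mathcal D$ occurs, use the blocks drawn for $i$ as the petals of $i$, together with the current tree. By \eqref{eq:theta} and \eqref{eq:rich}, $c(O_i)\le N\theta_i\le u(V_i)/2$. So (F2) holds, and (F1) must fail. Therefore
\begin{equation}\label{eq:noflower}
\sum_{e}c(e)\Pr[\mathcal D,\ e\in X]\ \ge\ \eps\sum_e c(e)\Pr[\mathcal D,\ e\in S].
\end{equation}

An extra hyperedge is active, and meets a block drawn for some $i$ with $\{i,\pi(i)\}\not\subseteq\tau(e)$. For Type II this has probability at most $kNr(e)$. For Type III every such $i$ lies outside $B(e)$, so the probability is at most $kN\eta=\eps/8$. The left side of \eqref{eq:noflower} is thus at most $W_1+kNW_2+\eps W_3/8$.

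We next show that $\Pr[\mathcal D,\ e\in S]\ge s(e)/4$ for Types II and III. We may assume $s(e)>0$. Since the labels in $B(e)$ correspond to distinct edges of a tree, $|\sigma(e)|\ge|B(e)|+1$ whenever $B(e)\ne\emptyset$.

For Type III, let $\mathcal E$ be the event that $e$ misses all blocks drawn for labels outside $B(e)$. Then $\Pr[\mathcal E]\ge1-kN\eta\ge1/2$. On $\mathcal E\cap\mathcal D$ we have $\lambda(e)\le|B(e)|\le|\tau(e)|-2$, so $e$ is saved.

For Type II, let $i\in B(e)$ attain $s(e)$, and let $\mathcal E$ require in addition that $e$ misses all blocks drawn for $i$. By independence, $\Pr[\mathcal E]\ge s(e)/2$. On $\mathcal E\cap\mathcal D$ we have $\lambda(e)\le|B(e)|-1\le|\tau(e)|-2$, so $e$ is saved.

In both cases the draws remain independent after conditioning on $\mathcal E$, and each is uniform on a set of at least $q$ blocks. For a label $j\notin B(e)$ this holds because $(1-\eta)|C_j|\ge q$. Hence $\Pr[\mathcal D\mid\mathcal E]\ge1-\binom{kN}{2}/q\ge1/2$, as required.

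Now \eqref{eq:noflower} gives $W_1+kNW_2+\eps W_3/8\ge\eps W_3/4$. Thus $W_3\le8kN(W_1+W_2)/\eps=(W_1+W_2)/\eta$.
\end{proof}

By Claims \ref{clm:invalid} and \ref{clm:flower}, the invalid moves have total weight at most $\frac{4k}{\eta}(W_1+W_2)$. By Claim \ref{clm:gain},
\[
\sum_{\text{valid moves}}\text{weight}\cdot\frac{\Psi}{\Psi'}\ \ge\ \sum_{\text{all moves}}\text{weight}.
\]
So if the success probability after each valid move is at least $1/\Psi'$, then the success probability before the move is at least $1/\Psi$. All other steps preserve consistency and do not increase $\Psi$. Induction on $\sum_v|L(v)|$ now shows that the guided run succeeds with probability at least $1/\Psi$. For the initial state this is at least $n^{-ak^2}$.

Finally, fix the randomness used for the moves. If the guided run succeeds, then by Claim \ref{clm:advice} its thresholds and interventions form an advice. With this advice, Split performs the same steps and returns a set of the required form. The advice is chosen independently of the moves, from $(n+m)^{k^{O(1)}}$ possibilities. The theorem follows.
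\end{proof}

\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

We first show that enough flowers yield an improvement.

\begin{lemma}\label{lem:improve}
Let $V_1,\ldots,V_h$ be $h\ge2$ parts of a $k$-partition, with $d(V_1)$ the largest of their cut values, and let $R$ be their union. Suppose that $(V_1,\ldots,V_h)$ has a flower, and that $(R\setminus V_i,V_i)$ has a flower for every $i\in\{2,\ldots,h\}$. Then the $k$-partition is not stable.
\end{lemma}

\begin{proof}
We call the flower of $(V_1,\ldots,V_h)$ the \emph{common flower}, and use $\tau,\lambda,Z_i,M_i,X,S,O_i$ for it. We call the flower of $(R\setminus V_i,V_i)$ the \emph{private flower} of $i$. It has a single family of $N$ petals, and we write $M_i',X_i',S_i',O_i'$ for its sets of hyperedges. Each hyperedge of $S_i'$ meets both $V_i$ and $R\setminus V_i$, and misses all private petals of $i$.

If $A$ is a union of common petals of $i$, then
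\begin{equation}\label{eq:petalcut}
\delta(A)\subseteq M_i\cup X\cup O_i.
\end{equation}
Indeed, if $e\in\delta(A)$ is in neither $M_i$ nor $X$, then $e\cap R$ lies in one petal inside $A$. So $e\not\subseteq R$, and $e\in O_i$. In the same way, a union $A$ of private petals of $i$ has $\delta(A)\subseteq M_i'\cup X_i'\cup O_i'$.

Note that $M_i$ and $\out(V_i)$ are disjoint subsets of $\delta(V_i)$. Put
\[
g_i:=c(\delta(V_i)\setminus M_i)\ge u(V_i),\qquad H:=\{i\in\{2,\ldots,h\}:g_i<2c(X)\}.
\]
Let $\mathcal Y_i$ be the family of private petals of $i$ if $i\in H$, and the family of common petals of $i$ otherwise.

For the next two claims, let $A_i$ be an arbitrary union of members of $\mathcal Y_i$ for each $i\ge2$. These sets may overlap. Let $A_1:=R\setminus(A_2\cup\cdots\cup A_h)$.

\begin{claim}\label{clm:each}
$d(A_i)\le d(V_i)$ for all $i\ge2$.
\end{claim}
\begin{proof}
If $i\notin H$, then \eqref{eq:petalcut} and (F2) give
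\[
d(A_i)\le c(M_i)+c(X)+u(V_i)/2\le c(M_i)+g_i=d(V_i).
\]
If $i\in H$, then (F1) and (F2) give $d(A_i)\le c(M_i')+\eps\,c(S_i')+u(V_i)/2$. This is at most $d(V_i)$, because $M_i'$, $S_i'$ and $\out(V_i)$ are disjoint subsets of $\delta(V_i)$.
\end{proof}

\begin{claim}\label{clm:total}
$\sum_{i=1}^h d(A_i)<\sum_{i=1}^h d(V_i)$.
\end{claim}
\begin{proof}
Let $S^*$ be a set of largest cost among $S$ and the sets $S_i'$ with $i\in H$. By (F1), $c(S^*)>0$. Define
\[
\Bad:=X\cup\bigcup_{i\in H}\big((\delta(V_i)\setminus M_i)\cup X_i'\cup O_i'\big).
\]
We have $c(X)<\eps c(S^*)$. For $i\in H$ we also have $g_i<2\eps c(S^*)$, $c(X_i')<\eps c(S^*)$ and $c(O_i')\le g_i/2$. Therefore $c(\Bad)\le4k\eps\,c(S^*)$. Since $M_i'\subseteq\delta(V_i)$, the definition of $\Bad$ and \eqref{eq:petalcut} give, for $i\ge2$,
\begin{equation}\label{eq:good}
\delta(A_i)\setminus\Bad\subseteq M_i\ \text{ if }i\in H,
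\qquad
\delta(A_i)\setminus\Bad\subseteq M_i\cup O_i\ \text{ if }i\notin H.
\end{equation}

Let $\mathrm{old}(e):=|\{i\in[h]:e\in\delta(V_i)\}|$ and $\mathrm{new}(e):=|\{i\in[h]:e\in\delta(A_i)\}|$. We show that every $e\notin\Bad$ has $\mathrm{new}(e)\le\mathrm{old}(e)$, with strict inequality if $e\in S^*$. We use two observations. Every $e\in S^*$ has $|\tau(e)|\ge2$. If $|\tau(e)|\ge2$ or $e\not\subseteq R$, then $\mathrm{old}(e)=|\tau(e)|$.

Suppose first that $e\in\delta(A_i)\cap O_i$ for some $i\ge2$ outside $H$. Then $e\cap R$ lies in a common petal inside $A_i$. So $e$ misses $A_1$ and misses $Z_j$ for all $j\ne i$. By \eqref{eq:good}, $\mathrm{new}(e)=1$. Since $\mathrm{old}(e)=|\tau(e)|\ge1$, the assertion holds for $e$.

In the remaining cases, \eqref{eq:good} shows that $e\in\delta(A_i)$ implies $e\in M_i$ for all $i\ge2$. Hence $\mathrm{new}(e)\le\lambda(e)+1$.

Suppose that $|\tau(e)|\ge2$. The set $\tau(e)$ contains both ends of $\lambda(e)$ edges of a tree, so $\lambda(e)+1\le|\tau(e)|=\mathrm{old}(e)$. If $e\in S$, this inequality is strict. If $e\in S_i'$ with $i\in H$, then $e\in\delta(V_i)\setminus\Bad\subseteq M_i$ while $e$ misses $A_i$. In that case $\mathrm{new}(e)\le\lambda(e)<\mathrm{old}(e)$.

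Suppose that $|\tau(e)|\le1$. Then $\lambda(e)=0$, so $e\notin\delta(A_i)$ for all $i\ge2$. If $e\in\delta(A_1)$, then $e$ meets $A_1$, and hence it misses $A_2,\ldots,A_h$. Thus $\emptyset\ne e\cap R\subseteq A_1$ and $e\not\subseteq R$, which gives $\mathrm{old}(e)=1=\mathrm{new}(e)$. Otherwise $\mathrm{new}(e)=0$.

For $e\in\Bad$ we use $\mathrm{new}(e)\le k$. Altogether,
\[
\sum_{i=1}^h\big(d(A_i)-d(V_i)\big)\le k\,c(\Bad)-c(S^*\setminus\Bad)\le\big(4k(k+1)\eps-1\big)c(S^*)<0.\qedhere
\]
\end{proof}

It remains to choose the unions so that uncrossing leaves parts of cut value at least $\mu$. Fix one vertex, the \emph{anchor}, in every member of every $\mathcal Y_i$. Independently for each $i$, select $2k-1$ distinct members of $\mathcal Y_i$ uniformly at random. The members of $\mathcal Y_j$ are disjoint, so a given vertex lies in a selected member of $\mathcal Y_j$ with probability at most $(2k-1)/N$. Since $k^2(2k-1)^2<N$, there is a selection in which, for all $i\ne j$, no selected member of $\mathcal Y_i$ has its anchor in a selected member of $\mathcal Y_j$. Fix this selection.

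Let $D_i$ be the set of anchors of the selected members of $\mathcal Y_i$, and let $I_i\subseteq D_i$ be given by Lemma \ref{lem:trace}. Take $A_i$ to be the union of the selected members of $\mathcal Y_i$ whose anchors lie in $I_i$. Apply Lemma \ref{lem:uncross} to $A_2,\ldots,A_h$ to get $Q_2,\ldots,Q_h$, and put $Q_1:=A_1$. These $h$ sets are disjoint and cover $R$.

For distinct $i,j\ge2$ we have $A_i\cap D_i=I_i$ and $A_j\cap D_i=\emptyset$. Hence $Q_i\cap D_i=I_i$ and $Q_1\cap D_i=D_i\setminus I_i$. By Lemma \ref{lem:trace}, $d(Q_i)\ge\mu>0$ for all $i\in[h]$, and in particular the $Q_i$ are non-empty. Claims \ref{clm:each} and \ref{clm:total} give (I2) and (I3). Finally, $d(V_1)\ge d(V_i)\ge d(Q_i)\ge\mu$ for $i\ge2$, which completes (I1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Define $\mathrm{Sample}(R,h)$ as follows. If $h=1$, return the single part $R$. Otherwise choose $h'\in\{2,h\}$ and $j\in[h-1]$ uniformly at random, and let $R':=\mathrm{Split}(R,h')$. Return the parts produced by $\mathrm{Sample}(R',j)$ and $\mathrm{Sample}(R\setminus R',h-j)$. The algorithm runs $\mathrm{Sample}(V,k)$, and fails unless the result is a $k$-partition.

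Fix a stable $k$-partition, and let $R$ be the union of $h\ge2$ of its parts. Name them $V_1,\ldots,V_h$ with $d(V_1)$ largest. By Lemma \ref{lem:improve}, either $(V_1,\ldots,V_h)$ or some $(R\setminus V_i,V_i)$ has no flower. Let $\xi$ be the probability bound of Theorem \ref{thm:split}. With probability at least $\xi/(2k)$, the set $R'$ is a union of exactly $j$ of the parts. By induction on $h$, $\mathrm{Sample}(R,h)$ returns $V_1,\ldots,V_h$ with probability at least $(\xi/(2k))^{h-1}$. Taking $R=V$ proves the theorem.
\end{proof}

\section{Algorithms for the tractable objectives}\label{sec:algo}

\begin{proof}[Proof of Theorem \ref{thm:enum}]
By scaling, assume that the costs are integers. Obtain a pair-complete hypergraph $G^+$ by multiplying all costs by $n^2$ and adding an edge of cost $1$ between every two vertices. Let $d^+$ and $\mu^+$ refer to $G^+$. For pairwise disjoint sets $A_1,\ldots,A_r$ we have $\sum_i|A_i|(n-|A_i|)<n^2$, and so
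\begin{equation}\label{eq:floor}
\sum_i d(A_i)=\Big\lfloor n^{-2}\sum_i d^+(A_i)\Big\rfloor.
\end{equation}
Also $\mu^+\ge n^2\mu$.

Let $\zeta=(n+m)^{-k^{O(1)}}$ be the probability bound of Theorem \ref{thm:structure} for $G^+$. Run that algorithm $\lceil\zeta^{-1}n\ln(2k)\rceil$ times, and let $\family$ be the family of partitions found. There are at most $k^n$ $k$-partitions. So with probability at least $1-2^{-n}$, $\family$ contains all stable $k$-partitions of $G^+$. We show that $\family$ is then dominating for $G$. All values $\low_j$ below refer to $G$.

Let $t\le\mu$, and consider an improvement in $G^+$. By \eqref{eq:floor}, in $G$ it satisfies (I1), (I2) and the non-strict form of (I3). By (I1), truncation at $t$ does not affect the changed parts, either before or after the change. Sort the old parts by non-decreasing cut value in $G$, with $V_1$ after $V_2,\ldots,V_h$. This is possible by \eqref{eq:floor}. Consider the first $j$ parts.
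\begin{itemize}
\item If they do not include $V_1$, then by (I2) none of their truncated values increases.
\item If they include $V_1$, then they include all changed parts, and the sum of their truncated values does not increase.
\end{itemize}
So an improvement in $G^+$ does not increase any $\low_j(\cdot,t)$. Each improvement lowers $\sum_id^+(V_i)$. Hence repeated improvements lead from any $\mcp$ to a stable $\mcq\in\family$ with $\low_j(\mcq,t)\le\low_j(\mcp,t)$ for all $j$.

Now let $t>\mu$. Apply the previous argument with threshold $\mu$ to an optimum minmax partition. It gives $\mcq\in\family$ with $\low_k(\mcq,\mu)\le k\mu$, so all parts of $\mcq$ have cut value at most $\mu$. Hence $\low_j(\mcq,t)=jt\le\low_j(\mcp,t)$ for every $\mcp$ and $j$.
\end{proof}

For both dichotomies, the algorithm lists a dominating family and returns its best member. We only have to show that a dominating family contains an optimum.

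\begin{proof}[Proof of the algorithmic half of Theorem \ref{thm:separable}]
We use the Tomi\'c--Weyl inequality \cite[Chapter 4]{MOA11}. It states the following for $x,y\in[t,\infty)^k$. If, for every $j$, the $j$ smallest entries of $x$ sum to at most the $j$ smallest entries of $y$, then $\sum_i\phi(x_i)\le\sum_i\phi(y_i)$ for every continuous, non-decreasing, concave $\phi$ on $[t,\infty)$.

Our $\phi$ satisfies $\phi(x)=\phi(\max\{x,t\})$. So a member of the family that dominates an optimum partition at threshold $t$ is itself optimum.
\end{proof}

\begin{proof}[Proof of the algorithmic half of Theorem \ref{thm:ordered}]
Scale so that $w_1=1$. For $a_1\ge\cdots\ge a_k\ge0$, we have the standard identity (compare \cite{OT03})
\[
\sum_{i=1}^k w_ia_i=\min_{t\ge0}\Big((\ell-1+w_\ell)\,t+\sum_{i=1}^k\max\{a_i-t,0\}\Big).
\]
It holds because the expression in parentheses is convex in $t$ and is minimized at $t=a_\ell$. The objective value of $\mcp$ is therefore
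\[
\min_{t\ge0}\big((\ell-1+w_\ell-k)\,t+\low_k(\mcp,t)\big).
\]
Take an optimum $\mcp$ and a $t$ attaining this minimum. A member of the family that dominates $\mcp$ at threshold $t$ is also optimum.
\end{proof}

\section{Hardness of the remaining objectives}\label{sec:hard}

We reduce from minimum bisection, which is NP-complete \cite{GJS76}. Its input is a simple graph $(U,F)$ with an even number $\nu$ of vertices and an integer $0\le b\le|F|$. The question is whether some $Y\subseteq U$ with $|Y|=\nu/2$ has $f(Y)\le b$, where $f(Y)$ is the number of edges between $Y$ and $U\setminus Y$.

Both reductions use the same hypergraph, with parameters $r\in\{2,\ldots,k-1\}$ and $\alpha,\beta,\gamma>0$. Its vertices are the set $K:=U\cup\{y_1,\ldots,y_{r-2}\}$, a vertex $z$, and $k-r-1$ isolated vertices. Its hyperedges are
\begin{itemize}
\item the set $K$, with cost $\gamma$;
\item an edge $zu$ of cost $\alpha$ for each $u\in U$, and an edge $zy_i$ of cost $\alpha\nu/2$ for each $i$;
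\item the edges of $F$, each with cost $\beta$.
\end{itemize}
There are $k-r$ vertices outside $K$. Call a $k$-partition \emph{clean} if each of them is a part by itself. In a partition that is not clean, $K$ meets at least $r+1$ parts, and each of these has cut value at least $\gamma$. In a clean partition, each of the $r$ parts $Y\subseteq K$ has
\begin{equation}\label{eq:clean}
d(Y)=\gamma+\mathrm{load}(Y)+\beta f(Y\cap U),
\end{equation}
where $\mathrm{load}(Y)$ is the cost of the edges between $Y$ and $z$.

\begin{proof}[Proof of the hardness half of Theorem \ref{thm:separable}]
The function $\phi$ is not constant, so $t:=\sup\{x:\phi(x)=\phi(0)\}$ is finite. By assumption and continuity, $\phi$ is not concave on $(t,\infty)$. By regularity, there is a rational $x>t$ at which either $\phi''$ is continuous and positive, or the left derivative is smaller than the right derivative. In the first case let $s:=\phi'(x)$, which is positive because $\phi'$ is non-negative and strictly increasing near $x$. In the second case let $s>0$ lie strictly between the two derivatives. In both cases there are $\kappa>0$ and a rational $\rho$ with $0<\rho<\min\{1,x\}$ such that
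\begin{equation}\label{eq:convex}
\phi(y)\ge\phi(x)+s(y-x)+\kappa(y-x)^2\qquad\text{whenever }|y-x|\le\rho.
\end{equation}
Since $\phi(x)>\phi(0)$, we may shrink $\rho$ so that also
\begin{equation}\label{eq:three}
3\phi(x-\rho)>2\phi(x)+\phi(\rho/2).
\end{equation}
Fix a positive rational $\chi\le\min\{1,\kappa/s\}$. All these constants depend only on $\phi$. We use the construction with
\[
r=2,\qquad \alpha=\frac{\rho}{2\nu},\qquad \beta=\frac{\chi\alpha^2}{\nu^2},\qquad \gamma=x-\frac{\alpha\nu}{2}-\beta b.
\]
Then $d(\{z\})=\rho/2$ and $\alpha\nu/2+\beta\nu^2\le\rho$, so $\gamma\ge x-\rho>0$. Let
\[
T:=2\phi(x)+\phi(\rho/2)+(k-3)\phi(0).
\]
By \eqref{eq:three}, every partition that is not clean has objective value above $T$.

Consider a clean partition that splits $U$ into $Y$ and $U\setminus Y$, and let $\Delta:=|Y|-\nu/2$. By \eqref{eq:clean}, these two parts have cut values $x\pm\alpha\Delta+\beta(f(Y)-b)$, both within $\rho$ of $x$. If $\Delta=0$ and $f(Y)\le b$, then the objective value is at most $T$. Otherwise, by \eqref{eq:convex}, it is at least
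\[
T+2s\beta(f(Y)-b)+2\kappa\alpha^2\Delta^2>T.
\]
The last inequality is immediate if $\Delta=0$, and follows from $s\beta b<\kappa\alpha^2$ if $|\Delta|\ge1$.

Thus, if a bisection with at most $b$ edges exists, then every optimum $k$-partition induces one. This can be checked from the partition without evaluating $\phi$.
\end{proof}

All costs in this reduction are bounded by a constant and have a common denominator of size $O(\nu^4)$. The $\ell_p$-norm is homogeneous, so we can scale the costs to polynomially bounded integers and use parallel hyperedges. Hence its hardness for $1<p<\infty$ holds even with unit costs.

\begin{proof}[Proof of the hardness half of Theorem \ref{thm:ordered}]
Here $\ell\ge3$ and $w_1>w_{\ell-1}$. Take $r=\ell-1$ and $\beta=1$, and put $W:=w_1+\cdots+w_r$. We have $d(\{z\})=r\alpha\nu/2$. Choose an integer $\alpha$, and then an integer $\gamma\ge d(\{z\})$, both polynomial in $\nu$, such that
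\[
\frac{(w_1-w_r)\alpha}{r}>(w_1+w_2)|F|,\qquad
w_\ell\gamma>\frac{W\alpha\nu}{2}+w_\ell\, d(\{z\})+(w_1+w_2)|F|.
\]
Let $T:=W(\gamma+\alpha\nu/2)+w_\ell\, d(\{z\})$. A partition that is not clean has objective value at least $(W+w_\ell)\gamma>T+(w_1+w_2)|F|$.

In a clean partition, the $r$ largest cut values belong to the parts inside $K$, and the next one is $d(\{z\})$. Let $L_1\ge\cdots\ge L_r$ be the loads of the parts inside $K$. They are multiples of $\alpha$ with average $\alpha\nu/2$. If they are not all equal, then
\[
\sum_{i=1}^r w_iL_i-\frac{W\alpha\nu}{2}=\frac1r\sum_{1\le i<j\le r}(w_i-w_j)(L_i-L_j)\ge\frac{(w_1-w_r)\alpha}{r}.
\]
By \eqref{eq:clean} and the monotonicity of the norm, the objective value then exceeds $T+(w_1+w_2)|F|$.

The loads are all equal exactly when every $y_i$ is a part by itself and the other two parts form a bisection $(Y,U\setminus Y)$. The objective value is then $T+(w_1+w_2)f(Y)$. So every optimum $k$-partition induces a minimum bisection.
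\end{proof}

\section{Conclusion}\label{sec:conclusion}

We classified the regular separable objectives and the ordered norms for hypergraph $k$-partitioning with a fixed number of parts. The tractable ones share an explanation: each has an optimum that is stable after a tie-breaking perturbation, and there are only polynomially many stable partitions. Each of the other objectives rewards balance between two expensive parts, and this is enough to encode minimum bisection.

Our technique has two limitations. It is randomized and its exponent is a large polynomial in $k$, whereas the minmax algorithms of \cite{CC21,BCW22} are deterministic with exponent $O(k^2)$. It also samples hyperedges, so it does not apply to a function given by an evaluation oracle.

Can a dominating family be listed deterministically in polynomial time? Do Theorems \ref{thm:separable} and \ref{thm:ordered} hold for all symmetric submodular functions? Their hardness halves carry over at once, as do Lemmas \ref{lem:uncross} and \ref{lem:trace}. Finally, Theorem \ref{thm:enum} also covers objectives outside our two families, and it would be interesting to classify all monotone symmetric norms.

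\begin{thebibliography}{99}\small

\bibitem{BCW22} C.~Beideman, K.~Chandrasekaran, and W.~Wang, \emph{Counting and enumerating optimum cut sets for hypergraph $k$-partitioning problems for fixed $k$}, arXiv:2204.09178, 2022.

\bibitem{BCX23} C.~Beideman, K.~Chandrasekaran, and C.~Xu, \emph{Multicriteria cuts and size-constrained $k$-cuts in hypergraphs}, arXiv:2006.11589, 2020.

\bibitem{CS19} D.~Chakrabarty and C.~Swamy, \emph{Approximation algorithms for minimum norm and ordered optimization problems}, STOC, 2019.

\bibitem{CC20} K.~Chandrasekaran and C.~Chekuri, \emph{Hypergraph $k$-cut for fixed $k$ in deterministic polynomial time}, FOCS, 2020; arXiv:2009.12442.

\bibitem{CC21} K.~Chandrasekaran and C.~Chekuri, \emph{Min-max partitioning of hypergraphs and symmetric submodular functions}, SODA, 2021, 1026--1038.

\bibitem{CCZ26} K.~Chandrasekaran, C.~Chekuri, and W.~Zhu, \emph{Multiobjective hypergraph min-cut in quasi-polynomial time}, arXiv:2609.04389, 2026.

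\bibitem{CW21} K.~Chandrasekaran and W.~Wang, \emph{$\ell_p$-norm multiway cut}, ESA, 2021; arXiv:2106.14840.

\bibitem{CXY21} K.~Chandrasekaran, C.~Xu, and X.~Yu, \emph{Hypergraph $k$-cut in randomized polynomial time}, Math. Program. 186 (2021), 85--113.

\bibitem{FPZ19} K.~Fox, D.~Panigrahi, and F.~Zhang, \emph{Minimum cut and minimum $k$-cut in hypergraphs via branching contractions}, SODA, 2019.

\bibitem{GJS76} M.~R.~Garey, D.~S.~Johnson, and L.~Stockmeyer, \emph{Some simplified NP-complete graph problems}, Theoret. Comput. Sci. 1 (1976), 237--267.

\bibitem{GH94} O.~Goldschmidt and D.~S.~Hochbaum, \emph{A polynomial algorithm for the $k$-cut problem for fixed $k$}, Math. Oper. Res. 19 (1994), 24--37.

\bibitem{HLMSX23} T.~Hirayama, Y.~Liu, K.~Makino, K.~Shi, and C.~Xu, \emph{A polynomial time algorithm for finding a minimum 4-partition of a submodular function}, SODA, 2023.

\bibitem{KS96} D.~R.~Karger and C.~Stein, \emph{A new approach to the minimum cut problem}, J. ACM 43 (1996), 601--640.

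\bibitem{La73} E.~L.~Lawler, \emph{Cutsets and partitions of hypergraphs}, Networks 3 (1973), 275--285.

\bibitem{LSX26} Y.~Liu, K.~Shi, and C.~Xu, \emph{A polynomial time algorithm for finding a minimum 5-partition of a submodular function}, arXiv:2611.21187, 2026.

\bibitem{MOA11} A.~W.~Marshall, I.~Olkin, and B.~C.~Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, 2011.

\bibitem{OT03} W.~Ogryczak and A.~Tamir, \emph{Minimizing the sum of the $k$ largest functions in linear time}, Inform. Process. Lett. 85 (2003), 117--122.

\bibitem{OFN12} K.~Okumoto, T.~Fukunaga, and H.~Nagamochi, \emph{Divide-and-conquer algorithms for partitioning hypergraphs and submodular systems}, Algorithmica 62 (2012), 787--806.

\bibitem{ST04} Z.~Svitkina and \'E.~Tardos, \emph{Min-max multiway cut}, APPROX, 2004, 207--218.

\end{thebibliography}

\end{document}
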